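\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{Sym}

\title{Instability and the non-vanishing of incidence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er and Patakfalvi proved that if the weights of a representation lie in an open half-space, then every non-empty invariant subvariety has a nonzero equivariant Poincar\'e dual. We find the exact condition for reductive groups: the conclusion holds if and only if $0$ is the only closed orbit. We prove the same for all linear algebraic groups of rank one, and show that it fails for a solvable group of rank two. As an application we characterize the orbits with reductive stabilizer at which incidence classes detect all effective invariant cycles. For contact singularities we show that the Incidence Property lies strictly between positivity and the non-vanishing of the Euler class.
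\end{abstract}

\maketitle

\section{Introduction}

Let a complex linear algebraic group $G$ act linearly on a vector space $V$. An invariant subvariety $X\subset V$ has an equivariant Poincar\'e dual $[X]\in H^*_G(V)$, and its restriction $[X]|_\xi$ to an orbit $\xi$ is called the incidence class. This class vanishes when $\xi\not\subset X$. The orbit $\xi$ has the \emph{Incidence Property} if it vanishes only then. These notions were introduced by Rim\'anyi \cite{Ri} for singularities and by Feh\'er and Patakfalvi \cite{FP} for representations. See \cite{DFR} for an application and \cite{Ri2} for a recent survey of the background.

Call $V$ \emph{positive} if $0$ is not in the convex hull of its weights. The main theorem of \cite{FP} (Theorem 4.3 there) says that in a positive representation $[X]\ne0$ for every non-empty invariant $X$. It is deduced from the case of tori, where positivity is also necessary, and where sufficiency also follows from \cite{KM}. For other groups positivity is restrictive. For instance, no nonzero representation of a semisimple group is positive, because its weights add up to zero.

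In this paper
\begin{itemize}
\item we replace positivity by a necessary and sufficient condition for all reductive groups and for all groups of rank one;
\item we show that this condition is not sufficient for arbitrary groups;
\item we derive criteria for the Incidence Property, and test them on singularities.
\end{itemize}

\smallskip
{\bf Definition.} The representation $V$ is \emph{unstable} if $0\in\overline{Gv}$ for all $v\in V$, that is, if $\{0\}$ is the only closed orbit.

\smallskip
{\bf Theorem \ref{main}.} {\it Let $G$ be reductive. Every non-empty invariant subvariety of $V$ has a nonzero equivariant Poincar\'e dual if and only if $V$ is unstable, or equivalently $\C[V]^G=\C$. In that case there is a linear functional $\Phi$ on $H^*_G(V)$ with $\Phi([X])\ge\deg X$ for all invariant subvarieties $X$.}

\smallskip
For an arbitrary group it is therefore enough that a Levi subgroup has no non-constant invariants, a condition implied by positivity. Instability is always necessary, and one would like it to be always sufficient. This depends on the rank, i.e.\ the dimension of a maximal torus.

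\smallskip
{\bf Theorems \ref{rankone} and \ref{ranktwo}.} {\it Instability is sufficient for every linear algebraic group of rank one. There is an unstable representation of a connected solvable group of rank two containing an orbit closure whose class is zero.}

\smallskip
For non-reductive groups of rank at least two we are thus left with a necessary condition and a sufficient one, and we do not have an exact criterion.

In Section \ref{sec:ip} we apply these results to normal spaces of orbits. Say that $\xi$ has the \emph{strong} Incidence Property if the defining condition holds for all effective invariant cycles.

\smallskip
{\bf Theorem \ref{ipred}.} {\it An orbit $\xi$ with reductive stabilizer has the strong Incidence Property if and only if its normal representation has no non-constant invariants, if and only if $\xi$ lies in the closure of every nearby orbit.}

\smallskip
Conjecture 6.3 of \cite{FP}, a version of Rim\'anyi's conjecture, predicts that a contact singularity has the Incidence Property whenever its Euler class is nonzero. In Section \ref{sec:sing} we show that $(x^3,y^3)$ is a counterexample. We also show that the non-positive singularity $x^3+y^7$ does have the property.

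The proof in \cite{FP} evaluates $[X]$ at a cocharacter on which all weights are positive. Our functional $\Phi$ comes instead from the growth of the multiplicities in $\C[X]$. The link between asymptotic multiplicities and equivariant classes is classical, see Heckman \cite{He} and Brion--Procesi \cite{BP}. The module $\C[V]$ with finite multiplicities is a basic example in Paradan's formal quantization \cite{Pa}. We have not found the non-vanishing statement in the literature.

\section{Invariant cycles and their Poincar\'e duals}\label{sec:dual}

Subvarieties are closed, reduced and of pure dimension, but may be reducible. An \emph{effective cycle} $Z$ is a nonzero combination of irreducible subvarieties of the same dimension with non-negative integer coefficients; $|Z|$ is its support. Groups may be disconnected. Cohomology has rational coefficients. We write $T\subset B$ for a maximal torus and a Borel subgroup of the identity component of $G$, and $\Lambda$ for the character lattice of $T$. A function $f$ is a semi-invariant of weight $w$ if $f(gv)=w(g)f(v)$. We put $n=\dim V$ and $A=\C[V]$.

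We use the following standard facts \cite{EG,Fu,MS}.
\begin{enumerate}
\item[(P1)] Classes of cycles are compatible with restriction to subgroups. The restriction $H^*_G(V)\to H^*_T(V)=\sym\Lambda_\Q$ is injective.
\item[(P2)] The fibers of a flat family of invariant subschemes over a connected smooth curve have the same class. If $f\neq0$ is a semi-invariant of weight $w$ on an irreducible invariant subvariety $X$, then $[\operatorname{div}f]=w[X]$.
\item[(P3)] Let $I\subset A$ be a homogeneous $T$-invariant ideal defining a subscheme $X$ of codimension $c$. Let $A\otimes M_\bullet$ be a finite graded equivariant free resolution of $A/I$, and write $\sum_i(-1)^i\ch M_i=\sum_\nu c_\nu e^\nu$. Then
\[ \sum_\nu c_\nu\nu^j=0\quad(j<c),\qquad \frac1{c!}\sum_\nu c_\nu\nu^c=[X]. \]
\end{enumerate}
Property (P3) is the description of the multidegree in \cite[\S8.5]{MS}. It is applied to $T\times\gl(1)$, whose grading is positive, and then restricted to $T$.

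\begin{lemma}\label{basic}
If all non-empty invariant subvarieties have nonzero class, then $V$ is unstable. If $V$ is unstable for $G$, then it is unstable for $B$.
\end{lemma}
\begin{proof}
A closed orbit missing $0$ has zero class, since restriction to $0$ is an isomorphism on $H^*_G(V)$. As $G/B$ is complete, the set $G\cdot\overline{Bv}$ is closed. So it contains $0$ if $\overline{Gv}$ does, and then $0\in\overline{Bv}$.
\end{proof}

\section{The incidence class as the dual of a normal cone}

Let $\xi$ be an orbit and $x\in\xi$. We write $G_x$ for the full stabilizer of $x$. It acts on the normal space $N_x=V/T_x\xi$, and $H^*_G(\xi)=H^*_{G_x}(N_x)$. The next statement is a variant of \cite[Proposition 3.1]{FP} which retains the unipotent part of the stabilizer.

\begin{proposition}\label{cone}
If $Z$ is an effective $G$-invariant cycle with $\xi\subset|Z|$, then $[Z]|_\xi$ is the class of an effective $G_x$-invariant cycle in $N_x$.
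\end{proposition}
\begin{proof}
By linearity we may take for $Z$ an invariant subvariety $X\supset\xi$. After removing $\overline\xi\setminus\xi$, the orbit is a closed submanifold with normal bundle $G\times_{G_x}N_x$. The normal cone of $\xi$ in $X$ is a non-empty invariant subscheme of this bundle, of pure dimension $\dim X$. Hence it equals $G\times_{G_x}C$ for a $G_x$-invariant subscheme $C\subset N_x$. The deformation to the normal cone \cite[Chapter 5]{Fu} is equivariant, so it gives $[X]|_\xi=[C]$.
\end{proof}

\section{The instability condition for reductive groups}

By $\deg X$ we mean the degree of the projective closure of $X$.

\begin{theorem}\label{main}
For a representation $V$ of a reductive group $G$ the following are equivalent.
\begin{enumerate}
\item Every non-empty invariant subvariety has nonzero class.
\item Every effective invariant cycle has nonzero class.
\item $V$ is unstable.
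\item $\C[V]^G=\C$.
\end{enumerate}
If they hold, then for each $c$ there is a linear map $\Phi:H^{2c}_G(V)\to\R$ such that $\Phi([X])\ge\deg X$ for all invariant subvarieties $X$ of codimension $c$.
\end{theorem}

The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are clear, and (1)$\Rightarrow$(3) is Lemma \ref{basic}. It remains to construct $\Phi$ from (4), since the existence of $\Phi$ implies (2). The invariants of the identity component of $G$ form a domain which is integral over $A^G=\C$, so they are constant too. We may therefore assume that $G$ is connected.

Fix a Euclidean norm on $\Lambda_\R$ invariant under the Weyl group $W$. Let $r$ be the number of positive roots, $\delta$ their half-sum, and $E_\mu$ the irreducible module of highest weight $\mu$. Put
\[ \Delta(y)=\prod_{\alpha>0}\frac{(y,\alpha)}{(\delta,\alpha)},\qquad\text{so that}\quad \dim E_\mu=\Delta(\mu+\delta). \]

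\begin{lemma}\label{degrees}
There are $a,b>0$ such that $k\le a|\mu|$ and $|\mu|\le bk$ whenever $E_\mu$ occurs in the homogeneous component $A_k$.
\end{lemma}
\begin{proof}
The second inequality holds because $\mu$ is a sum of $k$ weights of $V^*$. Let $U$ be the unipotent radical of $B$. The algebra $A^U$ is finitely generated \cite[\S9]{Gr}, say by homogeneous highest weight vectors $f_i$ of degrees $k_i>0$ and highest weights $\mu_i$. If $0$ were in the convex hull of the $\mu_i$, a non-constant monomial in the $f_i$ would be $B$-invariant, hence $G$-invariant. So there is a linear form $\ell$ with $\ell(\mu_i)\ge k_i$ for all $i$. Then $k\le\ell(\mu)$ whenever $E_\mu$ occurs in $A_k$.
\end{proof}

In particular each $E_\mu$ has finite multiplicity in $A$. Let $M$ be a $G$-module with finite multiplicities $m_\mu(M)$, and let $F$ be a compactly supported $W$-anti-invariant function on $\Lambda_\R$. Define
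\[ \tr(M,F)=\sum_{\mu\text{ dominant}}m_\mu(M)\,F(\mu+\delta). \]
This is a finite sum, and it is additive in exact sequences. For a finite-dimensional module $E$ with $\ch E=\sum n_\nu e^\nu$ we have
\begin{equation}\label{tensor}
\tr(M\otimes E,F)=\tr\Bigl(M,\ \sum_\nu n_\nu F(\,\cdot+\nu)\Bigr).
\end{equation}
Indeed, for any $\lambda\in\Lambda$ let $\chi_\lambda$ be the virtual character given by Weyl's formula. Anti-invariance of $F$ gives $\tr(\chi_\lambda,F)=F(\lambda+\delta)$, whether or not $\lambda$ is dominant. Now apply the Brauer--Klimyk formula $\chi_\mu\ch E=\sum_\nu n_\nu\chi_{\mu+\nu}$.

For $0<s\le1$ put $F_s(y)=s^{-r}F(sy)$.

\begin{lemma}\label{bound}
There is a constant $C$ such that
\[ s^n\,|\tr(A,F_s)|\le C\|F\|_{C^r} \]
for all $0<s\le1$ and all smooth anti-invariant $F$ supported in the ball $|y|\le3$.
\end{lemma}
\begin{proof}
The function $F$ vanishes on the $r$ root hyperplanes. A smooth function vanishing on a hyperplane is the product of the equation of the hyperplane and a smooth function. By the integral form of Taylor's formula, the $C^{j-1}$-norm of the quotient is at most a constant times the $C^j$-norm of the function. By continuity the quotient still vanishes on the other hyperplanes. Dividing $r$ times, we get $|F(y)|\le C'\|F\|_{C^r}|\Delta(y)|$. As $\Delta$ is homogeneous of degree $r$,
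\[ |F_s(\mu+\delta)|\le C'\|F\|_{C^r}\dim E_\mu. \]
The left side vanishes unless $|\mu|\le|\mu+\delta|\le3/s$. By Lemma \ref{degrees} such $E_\mu$ occur only in degrees $k\le3a/s$. Finally, $\sum_{k\le3a/s}\dim A_k=O(s^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth radial function $\varphi\ge0$ which equals $1$ for $|y|\le1$ and vanishes for $|y|\ge2$. Put $F=\Delta\varphi$. An element $P\in H^{2c}_G(V)=(\sym^c\Lambda_\Q)^W$ defines a constant coefficient differential operator $\partial_P$ on $\Lambda_\R$, and $\partial_PF$ is anti-invariant. By Lemma \ref{bound} the linear functionals
\[ \Phi_s(P)=s^n\tr\bigl(A,(\partial_PF)_s\bigr) \]
on the finite-dimensional space $H^{2c}_G(V)$ are bounded as $s\to0$. Let $\Phi_0$ be a limit along some sequence $s\to0$.

Let $X$ be an invariant subvariety of dimension $d=n-c$. Let $I$ be the ideal of top degree forms of the polynomials vanishing on $X$, and put $R=A/I$. Then $\operatorname{Spec}R$ is the flat limit of $tX$ as $t\to0$, so its class is $[X]$ by (P2). Moreover
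\begin{equation}\label{hilbert}
\sum_{j\le k}\dim R_j=(\deg X+o(1))\,k^d/d!\qquad(k\to\infty).
\end{equation}
As $G$ is reductive, the minimal free resolution of $R$ has the form $A\otimes M_\bullet$ with finite-dimensional $G$-modules $M_i$. With the numbers $c_\nu$ of (P3) put
\[ D_sF(y)=s^{-c}\sum_\nu c_\nu F(y+s\nu). \]
This function is anti-invariant, and for small $s$ it is supported in $|y|\le3$. By (P3) and Taylor's formula, $\|D_sF-\partial_{[X]}F\|_{C^r}=O(s)$. We also have $\sum_\nu c_\nu F_s(\,\cdot+\nu)=s^c(D_sF)_s$. So additivity, \eqref{tensor} and Lemma \ref{bound} give
\begin{equation}\label{key}
s^d\tr(R,F_s)=s^n\tr\bigl(A,(D_sF)_s\bigr)=\Phi_s([X])+O(s).
\end{equation}

On the other hand,
\[ \tr(R,F_s)=\sum_\mu m_\mu(R)\dim E_\mu\cdot\varphi\bigl(s(\mu+\delta)\bigr). \]
All terms are non-negative. By Lemma \ref{degrees}, the last factor is $1$ for every $E_\mu$ occurring in $R_k$ with $k\le(s^{-1}-|\delta|)/b$. Thus \eqref{hilbert} and \eqref{key} give $\Phi_0([X])\ge\deg X/(d!\,b^d)$. We take $\Phi=d!\,b^d\,\Phi_0$.
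\end{proof}

\begin{example}
A representation of a semisimple group with a dense orbit satisfies (4), and it is not positive unless it is zero. Examples \cite{SK} are $\SL_m$ on $k$-tuples of vectors for $k<m$, the group $\SL_{2m+1}\times\SL_2$ on the pencils of skew forms $\Lambda^2\C^{2m+1}\otimes\C^2$, and $\mathrm{Spin}_{10}$ on a half-spin module. The first two series contain representations with infinitely many orbits.
\end{example}

\section{Non-reductive groups}

By a Levi subgroup we mean a maximal reductive subgroup.

\begin{corollary}\label{levi}
Every effective $G$-invariant cycle in $V$ has nonzero class in each of the following cases.
\begin{enumerate}
\item A Levi subgroup of $G$ has no non-constant invariants on $V$.
\item $V$ is unstable, and it is the restriction to $G$ of a representation of a connected reductive group $H$ in which $G$ is parabolic.
\end{enumerate}
\end{corollary}
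\begin{proof}
In case (1), restrict to the Levi subgroup and apply Theorem \ref{main}.

In case (2), $B$ is a Borel subgroup of $H$ and $\C[V]^H=\C$. Let $E$ be an irreducible $H$-module with regular highest weight, and $l\subset E$ its $B$-stable line. Let $\gl(1)$ act by scalars on $E$ and trivially on $V$. Then $H\times\gl(1)$ has no non-constant invariants on $V\oplus E$. For an irreducible $B$-invariant subvariety $X\subset V$, the map $H\times_B(X\times l)\to V\oplus E$ is proper, and it is injective where the $E$-component is nonzero. So its image $X'$ has class $\pi_*\bigl([X]\,e(E/l)\bigr)$, where $\pi_*$ is integration over $H/B$. An effective relation $\sum m_i[X_i]=0$ would give $\sum m_i[X_i']=0$, contradicting Theorem \ref{main}.
\end{proof}

A positive representation has no non-constant $T$-invariants, so case (1) contains \cite[Theorem 4.3]{FP}.

\subsection{Groups of rank one}

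\begin{theorem}\label{rankone}
For any linear algebraic group of rank one, conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{main} are equivalent.
\end{theorem}

We have to prove (3)$\Rightarrow$(2). By Lemma \ref{basic} we may assume that $G=B$ and that $V$ is unstable. We identify weights with integers.

\begin{lemma}\label{samesign}
Let $Y$ be an irreducible affine $B$-variety with a finite equivariant map to $V$. Then the weights of the non-constant semi-invariants on $Y$ are all positive or all negative.
\end{lemma}
\begin{proof}
Closed orbits of $Y$ map to closed orbits of $V$. So they are the finitely many points over $0$, and these are fixed points. Every non-empty fiber of an invariant function contains one of them, so invariant functions are constant. A semi-invariant of nonzero weight vanishes at the fixed points. If two of them had weights of opposite signs, a product of their powers would be a nonzero invariant with a zero, which is impossible.
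\end{proof}

Choose a $B$-stable flag $0=V_0\subset V_1\subset\dots\subset V_n=V$. Let $w_i$ be the weight of $V_i/V_{i-1}$, and let $x_i$ be a linear form on $V_i$ with kernel $V_{i-1}$. It is a semi-invariant of weight $w_i$, so $w_i\ne0$ by Lemma \ref{samesign}.

\begin{lemma}\label{level}
Let $X\ne\{0\}$ be an irreducible invariant subvariety of dimension $d$, and let $h$ be minimal with $X\subset V_h$. Then $w_d,w_{d+1},\dots,w_h$ have the same sign.
\end{lemma}
\begin{proof}
We use induction on $n$. There is nothing to prove if $h=1$, so let $h\ge2$. The representation $V/V_1$ is unstable. The closure $\overline X$ of the image of $X$ in it is not $\{0\}$, and has dimension $d-1$ or $d$. In the first case the induction hypothesis for $\overline X$ is exactly our claim.

Let $\dim\overline X=d$. Then $h>d$, and by induction $w_{d+1},\dots,w_h$ have the same sign, say positive. Suppose that $w_d<0$. The hypersurface $\{x_h=0\}$ of $\overline X$ is non-empty, and its components are invariant of dimension $d-1$. We claim that each of them equals $V_d/V_1$. This is clear for $d=1$. For $d\ge2$ it follows from the induction hypothesis, since $w_d<0<w_{d+1}$ forces the component to lie in $V_d/V_1$.

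Let $Y\subset V_h$ be the preimage of $\overline X$. It is irreducible of dimension $d+1$, and $Y\cap\{x_h=0\}=V_d$. By the Lie--Kolchin theorem, the ideal of $X$ in $\C[Y]$ contains a nonzero semi-invariant $f$. Let $\widetilde Y$ be the normalization of $Y$, and let $E_j$ be the components of the divisor of $x_h$ on $\widetilde Y$. Each $E_j$ is finite over $V_d$ and maps onto it. Choose $E=E_j$ minimizing $\ord_{E_j}f/\ord_{E_j}x_h$, and put
\[ g=f^{\,\ord_Ex_h}\big/x_h^{\,\ord_Ef}. \]
This semi-invariant has no poles, so it is regular on $\widetilde Y$, and $g|_E\neq0$. It vanishes over $X\setminus\{x_h=0\}$, so it is not constant. Comparing $g$ with $x_h$ on $\widetilde Y$, Lemma \ref{samesign} shows that $g$ has positive weight. But then $g|_E$ and the pull-back of $x_d$ are non-constant semi-invariants on $E$ with weights of opposite signs. This contradicts Lemma \ref{samesign}.
\end{proof}

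\begin{proof}[Proof of Theorem \ref{rankone}]
Write $H^*_T(V)=\Q[t]$. We show by induction on $d$ that the class of an irreducible invariant subvariety $X$ of dimension $d$ is a positive multiple of
\[ [V_d]=w_{d+1}\cdots w_n\,t^{n-d}\neq0. \]
For $d=0$ we have $X=V_0$. For $d>0$ take $h$ as in Lemma \ref{level}. The divisor of $x_h$ on $X$ is effective and contains $0$. By (P2) and induction, $w_ht\,[X]$ is a positive multiple of $[V_{d-1}]=w_dt\,[V_d]$. Since $w_d/w_h>0$, the claim follows, and it implies (2).
\end{proof}

\subsection{A counterexample in rank two}

\begin{theorem}\label{ranktwo}
There is an unstable $8$-dimensional representation of a connected solvable group of rank two, and an orbit closure $X$ in it, with $[X]=0$.
\end{theorem}
\begin{proof}
Let $V$ be the space of $2\times4$ matrices. Let $U$ be the product of the lower unitriangular $2\times2$ matrices, acting on the left, and the upper unitriangular $4\times4$ matrices, acting on the right. Let $T=\gl(1)^2$, with basic characters $p,q$, scale the entries with the weights
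\[ (w_{ij})=\begin{pmatrix}2p+2q&-p+q&-2p+4q&p\\ 2p&-p-q&-2p+2q&p-2q\end{pmatrix}. \]
Since $w_{1j}-w_{2j}=2q$ for all $j$, this is a scaling of rows and columns. So it normalizes $U$, and we put $G=T\ltimes U$.

Every $U$-orbit contains a matrix with at most one nonzero entry in each row and column. All $w_{ij}$ are nonzero. Hence such a matrix is contracted to $0$ by a one-parameter subgroup of $T$, unless it has two nonzero entries whose weights are negative multiples of each other. There are just two such pairs of positions:
\[ w_{11}=-2w_{22}\qquad\text{and}\qquad w_{13}=-2w_{24}. \]
In both cases the matrix consists of a block $\diag(a,b)$ in two adjacent columns, and its $T$-orbit contains $\diag(at^4,bt^{-2})$ for all $t\ne0$. The $U$-orbit of this block contains all blocks with the same upper left entry and the same determinant. In particular it contains
\[ \begin{pmatrix}at^4&at\\-bt&0\end{pmatrix}, \]
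which tends to $0$ with $t$. So $V$ is unstable.

Let $X$ be the variety of matrices of rank at most one. It is the closure of the orbit of the matrix unit $E_{11}$. It is resolved by the vector bundle $\{(l,M):\operatorname{Im}M\subset l\}$ over $\mathbf P^1$. Localization at the two fixed points of $\mathbf P^1$ gives
\[ [X]=\frac{\prod_jw_{1j}-\prod_jw_{2j}}{2q}. \]
Both products equal $4p(p+q)(q-p)(2q-p)$, so $[X]=0$.
\end{proof}

\section{Orbits with the Incidence Property}\label{sec:ip}

\begin{definition}
An orbit $\xi$ has the \emph{strong Incidence Property} if $[Z]|_\xi\neq0\iff\xi\subset|Z|$ for all effective invariant cycles $Z$.
\end{definition}

Proposition \ref{cone}, Corollary \ref{levi} and Theorem \ref{rankone} give the following extension of \cite[Theorem 4.5]{FP}.

\begin{theorem}\label{ipsuff}
The orbit of $x$ has the strong Incidence Property if a Levi subgroup of $G_x$ has no non-constant invariants on $N_x$. It also has this property if $G_x$ has rank one and $N_x$ is unstable for $G_x$.
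\end{theorem}

In the other direction there is a geometric obstruction.

\begin{proposition}\label{ipnec}
If $\xi$ has the strong Incidence Property, then $\xi\subset\overline{Gv}$ for all $v$ in a Zariski neighbourhood of $\xi$.
\end{proposition}
\begin{proof}
Given a morphism $\gamma:S\to V$ from an irreducible variety, let $\mathcal Z\subset V\times S$ be the closure of $\{(g\gamma(t),t):g\in G,\ t\in S\}$. For general $t$ the fiber $\mathcal Z_t$ is supported on $\overline{G\gamma(t)}$. Applying this to subvarieties of $V$, Noetherian induction shows that the invariant set $\mathcal B=\{v:x\in\overline{Gv}\}$ is constructible.

Suppose that $x$ is not in the interior of $\mathcal B$. Then we can take for $S$ a smooth curve, with $\gamma(t_0)=x$ and $\gamma(t)\notin\mathcal B$ for $t\ne t_0$. The family $\mathcal Z$ is flat over $S$, and its general fiber misses $\xi$. By (P2), $[\mathcal Z_{t_0}]|_\xi=0$. But $\mathcal Z_{t_0}$ defines an effective invariant cycle through $x$, a contradiction.
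\end{proof}

\begin{theorem}\label{ipred}
Let $G$ be any linear algebraic group, and let $\xi=Gx$ with $G_x$ reductive. The following are equivalent.
\begin{enumerate}
\item $\xi$ has the strong Incidence Property.
\item $\xi\subset\overline{Gv}$ for all $v$ in a Zariski neighbourhood of $\xi$.
\item $\C[N_x]^{G_x}=\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (2)$\Rightarrow$(3) remains to be proved. Identify $N_x$ with a $G_x$-stable complement of $T_x\xi$. The map
\[ \psi:G\times_{G_x}N_x\to V,\qquad[g,u]\mapsto g(x+u) \]
is \'etale on an invariant neighbourhood $\Omega$ of $[1,0]$. Suppose that $f$ is a non-constant invariant on $N_x$ with $f(0)=0$, and regard it as a $G$-invariant function on $\Omega$. Let $x\in\overline{Gv}$. As $\psi|_\Omega$ is open, $[1,0]$ is in the closure of $\Omega\cap\psi^{-1}(Gv)$. This set is a finite union of orbits, so $f$ takes finitely many values on it, and one of them must be $0$. Hence $v\in\psi(\{f=0\})$. The last set has dimension less than $n$, contradicting (2).
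\end{proof}

\begin{remark}
Cycles cannot be replaced by subvarieties here. Let $\gl(1)$ act on $\C^2$ with weights $1$ and $-2$. The origin has the Incidence Property, because the two axes and their union have nonzero classes, while the other invariant irreducible curves have class zero. Yet $x^2y$ is invariant. Reductivity cannot be dropped either: the origin in Theorem \ref{ranktwo} satisfies (2) and (3), and does not have the Incidence Property.
\end{remark}

\section{Singularities}\label{sec:sing}

As in \cite[\S6]{FP}, a singularity is an orbit $\xi$ of the contact group on the space $J^k(m,p)$ of $k$-jets of germs $(\C^m,0)\to(\C^p,0)$. It is positive if its normal representation is. With $e(\xi)=[\overline\xi]|_\xi$ we have
\[ \xi\text{ is positive}\ \Longrightarrow\ \xi\text{ has the Incidence Property}\ \Longrightarrow\ e(\xi)\ne0. \]
We show that neither arrow can be reversed. Let $\m$ be the ideal of the origin. Recall that the tangent space to the orbit of $g$ is spanned by the jets of $\m\,\partial_ig$ and of the maps with components in the ideal $(g_1,\dots,g_p)$.

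\begin{proposition}\label{cubics}
Let $\xi$ and $\eta$ be the orbits of $(x^3,y^3)$ and $(x^3+xy^2,y^3)$ in $J^k(2,2)$, where $k\ge3$. Then $e(\xi)\ne0$ and $\xi\subset\overline\eta$, but $[\overline\eta]|_\xi=0$. Hence \cite[Conjecture 6.3]{FP} is false.
\end{proposition}
\begin{proof}
Consider first the action of $\gl(2)\times\gl(2)$ on the $8$-dimensional space of pairs of binary cubics. The orbit of $(x^3,y^3)$ has dimension $6$. Thus the pairs $(\diag(a,b),\diag(a^3,b^3))$ form a maximal torus $T_\xi$ of its stabilizer, in this group and in the contact group. The only monomial jets fixed by $T_\xi$ are $(x^3,0)$ and $(0,y^3)$, and they are tangent to $\xi$. So $e(\xi)\neq0$. The family $(x^3+\varepsilon xy^2,y^3)$ shows that $\xi\subset\overline\eta$.

Let $D$ be the closure of the $\gl(2)\times\gl(2)$-orbit of $g=(x^3+xy^2,y^3)$. The pencil spanned by $g$ contains only one cube up to scalars, so $(x^3,y^3)$ is in the boundary of this orbit, and $\dim D\ge7$. The scalar pairs $(t,t^3)$ act trivially, so $D$ is a hypersurface. The weight of its equation is trivial on these scalars. In terms of the source roots $\alpha_i$ and the target roots $\beta_i$, this means that $[D]$ is a multiple of
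\[ \beta_1+\beta_2-3(\alpha_1+\alpha_2). \]
This form vanishes on $T_\xi$.

The ideal of $g$ contains $\m^5$, and the quotient is spanned by $x^2y^2$ in degree $4$. Modulo this ideal, $y^2\partial_xg=(3x^2y^2,0)$ and $x^2\partial_yg=(0,3x^2y^2)$. So all jets of order at least $4$ are tangent to $\eta$. Comparing dimensions, we see that $\overline\eta$ consists of the jets with zero $2$-jet and cubic part in $D$. Therefore $[\overline\eta]=e(J^2(2,2))\,[D]$, and (P1) gives $[\overline\eta]|_\xi=0$.
\end{proof}

The same mechanism can be read off from the calculations of Domokos, Feh\'er and Rim\'anyi \cite[\S3]{DFR}: the classes they find for the hypersurface orbits of nets of conics vanish on the stabilizer of $(x^2,y^2,z^2)$.

\begin{proposition}\label{exceptional}
Let $f$ be a weighted homogeneous polynomial of degree $d$, with positive integer weights and an isolated critical point at $0$. Suppose that in the Milnor algebra $Q$ of $f$ the part of degree at least $d$ is the socle, and that the socle has degree greater than $d$. Then for $k\ge d$ the orbit $\xi\subset J^k(m,1)$ of $f$ has the strong Incidence Property.
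\end{proposition}

This applies to the weighted homogeneous forms of Arnold's fourteen exceptional unimodal singularities \cite{AGV}. For $x^3+y^7$ the stabilizer has rank one, and the normal directions $x$ and $xy^5$ have weights $14$ and $-1$. So this singularity is not positive.

\begin{proof}
Degrees are weighted throughout, and $J_g$ denotes the Jacobian ideal of a polynomial $g$. Let $P$ be the space of polynomials of degree less than $d$, and put $M=f+(P\cap\m)$. The stabilizer of $f$ contains a torus $\gl(1)$ acting on the monomials of degree $j$ with weight $d-j$. So $M$ is a positive representation with origin $f$. Since $Q_d=0$, all forms of degree $d$ lie in $\m J_f$, and $e(\xi)\ne0$.

We claim that $M$ is transversal to the orbit of every $g\in M\setminus\xi$. Let $\phi_1,\dots,\phi_\mu$ be monomials forming a basis of $Q$, with $\phi_\mu$ spanning the socle. The leading forms $\partial_if$ of the $\partial_ig$ are a regular sequence. Hence the associated graded algebra of $\C[x]/J_g$ is $Q$, and the $\phi_j$ form a basis of $\C[x]/J_g$.

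Suppose that $g\notin J_g$. The leading form of its class is a nonzero element of $Q$, so it divides the socle. Thus $\C[x]=P+J_g+(g)$. As $\partial_ig\in P$, we may replace $J_g$ by $\m J_g$ here. It follows that $\m=(P\cap\m)+\m J_g+(g)$, which is transversality.

Suppose that $g\in J_g$. Working downwards in degree, triangular substitutions $x_i\mapsto x_i+(\text{terms of lower degree})$ bring $g$ to the form $g'=f+\sum_{j<\mu}s_j\phi_j$. Euler's identity and $g'\in J_{g'}$ give $\sum_j(d-\deg\phi_j)s_j\phi_j\in J_{g'}$, so all $s_j$ vanish. Thus $g=f\circ\theta$ for a polynomial automorphism $\theta$. As $g\notin\xi$, we have $\theta(0)\ne0$. So $g$ is a submersion at $0$, and its orbit is open. This proves the claim.

Put $c=\codim\xi$. The space $M+\C\phi_\mu$ is transversal to $\xi$ at $f$. Hence $M\cap\xi$ has codimension at least $c-1$ in $M$ near $f$, and then everywhere, because the torus contracts it to $f$. Let $Z$ be an effective invariant cycle through $f$. If $\codim Z=c$, then $[Z]|_\xi$ is a positive multiple of $e(\xi)$. If $\codim Z<c$, then this estimate and the claim show that $Z$ meets $M$ properly. So the restriction of $[Z]|_\xi$ to $\gl(1)$ is the class of the effective cycle $Z\cdot M$ in $M$. It is nonzero by Theorem \ref{main}.
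\end{proof}

\end{document}
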